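\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks
\title{The Furstenberg--S\'ark\"ozy theorem with exponent $0.999$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for all sufficiently large $N$, every set $A\subseteq\{1,\dots,N\}$ with no nonzero square difference satisfies
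\[
 |A|\le N^{0.999}.
\]
Fan and Lott showed that the van der Corput method gives no power saving in this problem. A recent preprint of OpenAI obtains a bound $O(N^{1-c})$, but with $c<10^{-3800}$. We combine a much smaller version of the reflection positive measure in that preprint with a rank argument related to the Sperner capacity of Paley digraphs. The proof is self-contained apart from classical estimates.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $D(N)$ be the largest size of a set $A\subseteq[N]=\{1,\dots,N\}$ in which no two elements differ by a nonzero square. Lov\'asz asked whether $D(N)=o(N)$, and Furstenberg~\cite{Fur} and S\'ark\"ozy~\cite{Sar} showed that this is so. S\'ark\"ozy saved a power of $\log N$ over the trivial bound. Pintz, Steiger and Szemer\'edi~\cite{PSS} saved every power of $\log N$, and Bloom and Maynard~\cite{BM} improved their estimate. Green and Sawhney~\cite{GS} then proved $D(N)\ll N\exp(-c\sqrt{\log N})$.

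Fan and Lott~\cite{FL} used nonnegative cosine polynomials with square frequencies to obtain
\[
 D(N)\ll N\exp\bigl(-c\sqrt{\log N\log\log N}\bigr),
\]
and they proved that this approach, the van der Corput method, can give nothing of a better shape. The method does give power savings for shifted primes~\cite{Green} and for cubes, where Fan, Lott, Magyar, Matolcsi and Ruzsa~\cite{FLMMR} reached the exponent $59/60+\varepsilon$.

A power saving for squares appears in a preprint of OpenAI~\cite{OAI}. Its argument replaces the positive quadratic form behind the van der Corput method by a reflection positive form in $d=(24!)^{161}$ functions. The saving in the exponent is a small constant divided by $d$, and is therefore less than $10^{-3800}$. In the other direction, Ruzsa~\cite{Ruz} proved $D(N)\gg N^{0.733}$ and Krachun~\cite{Kra} proved $D(N)\gg N^{0.7527}$.

We prove a power saving of moderate size.

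\begin{theorem}\label{thm:main}
For every sufficiently large $N$ we have $D(N)\le N^{0.999}$.
\end{theorem}

Applying the theorem to the times at which an orbit visits a set gives the following form of Furstenberg's recurrence theorem.

\begin{corollary}
Let $T$ preserve a probability measure, and let $B$ have measure $\delta>0$. Then $B\cap T^{-n^2}B$ has positive measure for some $1\le n\ll\delta^{-500}$.
\end{corollary}

The proof treats different primes by different methods. For large primes we follow the central idea of~\cite{OAI}, although we use no result from that paper. The idea is to make a measure on tuples reflection positive by adding terms in which some coordinates are ``marked'', and to apply the resulting seminorm to the rational Fourier coefficients of $A$. The inequality that produces the seminorm is the chessboard estimate~\cite{FILS}; see also~\cite{CL}. Our tuples have $72$ entries.

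This measure exists only for primes above $2^{270}$, and the main new step is the treatment of the primes below that threshold. We use the rank method of Haemers~\cite{Hae}, which was applied to directed graphs in~\cite{CFGLS,Blo}. We show that it can be combined with an arbitrary argument at the remaining primes, because those primes contribute a matrix of small Schatten quasi-norm. As a result, the threshold affects the exponent only through its logarithm. We also need a level-$d$ inequality in the spirit of~\cite{GS}, which we prove directly.

\begin{remark}
The constants have not been fully optimized, but our method stops far short of the known lower bounds. We make no attempt to estimate how large $N$ must be.
\end{remark}

\section{AI disclosure}
This manuscript was written by a large language model. It has not been refereed or formally verified.

\section{Notation and conventions}
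\begin{itemize}[leftmargin=*]
\item We put $e(x)=e^{2\pi ix}$. The symbols $\mu,\varphi,\tau,\omega$ denote the usual arithmetic functions, $c_l$ is the Ramanujan sum, and $\chi_p$ is the Legendre symbol. The \emph{digits} of an integer at $p$ are those of its $p$-adic expansion, numbered from $0$.

\item The letter $I$ denotes a half-open real interval of length $N$, and functions on $\Z$ are supported in $I$. We write $\widehat g(\xi)=N^{-1}\sum_ng(n)e(-n\xi)$. The \emph{dyadic subintervals of generation $j$} are the $2^j$ equal half-open pieces of $I$.

\item The symbol $\E$ denotes an average, uniform unless stated otherwise. For squarefree $q$ we identify $\Z/q\Z$ with $\prod_{p\mid q}\F_p$.

\item We work along a sequence of values $N\to\infty$, and $X\lesssim Y$ means $|X|\le N^{o(1)}Y$. Thus $\tau(q)\lesssim1$ and $O(1)^{\omega(q)}\lesssim1$ for $q\le N^{O(1)}$. A statement proved for all sequences holds uniformly on any family that satisfies its hypotheses uniformly, since we may select the worst member for each $N$.

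\item For a matrix $T$ with singular values $s_i$, put $\|T\|_\rho^\rho=\sum_is_i^\rho$. This is subadditive in $T$ for $0<\rho\le1$; see~\cite{McC}. We always take $\rho=13/16$.
\end{itemize}

\section{Motivating the argument}\label{sec:outline}
Consider first a set in $\prod_p\F_p$ in which no nonzero difference is a square in every coordinate. For each odd $p$ there is a $p\times p$ matrix of rank $(p+1)/2$ which has ones on the diagonal and is supported on pairs with square difference. The tensor product of these matrices restricts to the identity on our set. We therefore save a factor close to $2$ at every prime. This is a power saving as long as the primes are bounded. Reflection positivity saves a fixed power of $p$, but only when $p$ is large. We begin by recording what each method can afford.

Put $P=2^{270}$. Call a prime \emph{tiny} if $p\le31$, \emph{small} if $37\le p\le P$, \emph{medium} if $P<p\le P^{200}$, and \emph{huge} if $p>P^{200}$. A prime is \emph{large} if it is medium or huge. Let $\cS$ be the finite set of small and medium primes. Define completely multiplicative functions by
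\[
 k(p)=\begin{cases}\min(p,P)^{1/285},&p\in\cS,\\1,&p\notin\cS,\end{cases}
 \qquad
 h(p)=\begin{cases}p^{1/210},&p\text{ tiny},\\1,&p\text{ small},\\(p/P)^{1/210},&p\text{ large}.\end{cases}
\]
Note that $k(p)\le2$. The function $k$ belongs to the rank method, and $h$ to reflection positivity.

A \emph{cell of type $(j,d)$} is a set $C=\{n\in J:n\equiv a\bmod d^2\}$, where $J$ is a dyadic subinterval of generation $j$. The interval and the residue class are part of the data. Put
\[
 \iota(C)=2^jd^2,\qquad k(C)=k(d),\qquad h(C)=2^{j/420}h(d),\qquad \kappa(C)=\max(k(C),h(C)).
\]
We have $k(p)^{570}h(p)^{420}\ge p^{199/100}$ for every $p$, and hence
\begin{equation}\label{eq:index}
 \iota(C)\le\kappa(C)^{995}.
\end{equation}
A subcell $C'$ of type $(j+j',dd')$ has \emph{relative type} $(j',d')$, and we write $\kappa(C'/C)$ for the value of $\kappa$ at this type. Clearly $\kappa(C')\le\kappa(C)\kappa(C'/C)$.

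The density of a function $f$ on $C$ is
\[
 f[C]=\frac{\iota(C)}N\sum_{n\in C}f(n).
\]
Its rescaled restriction is $f_C(n)=f(a+d^2n)$, defined on the interval $(J-a)/d^2$ of length $N/\iota(C)$. A square difference in the support of $f_C$ gives one in the support of $f$.

We will argue by downward induction on a set $E\subseteq\cS$ of primes at which nothing is required. An \emph{$E$-cell} is a cell with $\iota(C)\le N$ such that no prime of $E$ divides $d$. For $0<t<1$, a nonnegative function $f$ is \emph{$(t,E)$-spread} if
\[
 \sum_nf(n)=N,\qquad \|f\|_\infty\lesssim N^{t/995},\qquad f[C]\lesssim\kappa(C)^t\quad\text{for every $E$-cell }C.
\]

Let $\cQ_E$ be the set of squarefree integers whose prime factors are large and lie outside $E$. For odd $p$, let $1+\psi_p$ be the density of the uniform distribution on the nonzero squares of $\F_p$, relative to the uniform distribution on $\F_p$. Put $\psi_q=\prod_{p\mid q}\psi_p$. Only primitive frequencies occur in $\psi_q$, and the evaluation of Gauss sums bounds its Fourier coefficients by
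\begin{equation}\label{eq:gauss}
 \prod_{p\mid q}(\sqrt p-1)^{-1}\lesssim q^{-1/2}.
\end{equation}
Set $R=N^{1/400}$ and
\[
 B_M(g,g')=\frac1{N^2}\sum_{x,y}g(x)g'(y)\sum_{\substack{q\in\cQ_E,\ q\le R\\(q,M)=1}}\psi_q(y-x).
\]

A residue class modulo $M$ is \emph{square} if each of its elements is a nonzero square in $\Z_p$ for every $p\mid M$. The modulus $M$ is \emph{$E$-complete} if it is divisible by every prime $p\le P$ outside $E$ and by no prime in $E$. An \emph{$E$-link of size $Z$} for $f$ consists of
\begin{enumerate}[label=(\roman*)]
\item an $E$-complete modulus $M\le Z$, and classes $\alpha,\beta$ modulo $M$ with $\beta-\alpha$ square;
\item dyadic subintervals $J,J'$ of length at least $N/Z$, with $J$ entirely to the left of $J'$;
\item real functions $g,g'$ supported on $J\cap\alpha$ and $J'\cap\beta$, with $|g|,|g'|\le f$ and $|B_M(g,g')|\ge1/Z$.
\end{enumerate}

\begin{proposition}\label{prop:link}
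For every $E\subseteq\cS$ and $0<t<1$, every $(t,E)$-spread function has an $E$-link of size $N^{o(1)}$.
\end{proposition}

The proof occupies Sections~\ref{sec:fourier}--\ref{sec:finish}. The next proposition is an application of the circle method, and we prove it in the appendix.

\begin{proposition}\label{prop:circle}
If a $(t,\varnothing)$-spread function has a $\varnothing$-link of size $N^{o(1)}$, then for large $N$ its support has a nonzero square difference.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:link} and~\ref{prop:circle}]
Suppose that, for infinitely many $N$, some $A\subseteq[N]$ with $|A|>N^{0.999}$ has no nonzero square difference. Put $f=(N/|A|)1_A$ and $t=995/999$. Choose a cell $C$ with $\iota(C)\le N$ that maximizes $f[C]/\kappa(C)^t$. By~\eqref{eq:index},
\[
 \iota(C)^{1/999}\le\kappa(C)^t\le f[C]\le2N^{1/1000}.
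\]
Hence $N'=N/\iota(C)\gg N^{1/1000}$ tends to infinity. The function $f_C/f[C]$ is bounded by $(N')^{1/1000}$. It is $(t,\varnothing)$-spread, by the maximality of $C$ and the submultiplicativity of $\kappa$. The two propositions now give a contradiction.
\end{proof}

From now on we fix $E$ and $0<t<t'<1$. The parameter $\eta>0$ is sufficiently small in terms of $t$ and $t'$. The constants in exponents $O(\eta)$ and $O(\eta^2)$ depend only on $t$ and $t'$.

\section{Estimating the rational frequencies}\label{sec:fourier}
Let $(g_q)$ be a family of real functions on $\Z/q\Z$, indexed by squarefree integers $q\le Q$. We call it an \emph{$H$-family} if each $g_q$ has mean zero in each of its prime coordinates and
\[
 \sum_{q:\ m\mid q}\E\bigl(g_q^2\mid x\bmod m\bigr)\le H^2\qquad\text{for all $m$ and $x$}.
\]
Let $\nu_p$ be probability measures on $\F_p^r$ whose one-coordinate marginals are uniform. We call them \emph{mixing} if $\nu_p=(1-w_p)\sigma_p+w_p\sigma_p'$, where $0\le w_p\ll p^{-1/2}$, the probability measures $\sigma_p,\sigma_p'$ have uniform marginals, $\sigma_p$ has density $O(1)$, and
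\begin{equation}\label{eq:mixing}
 \int F(x_i)F'\bigl((x_j)_{j\ne i}\bigr)\,d\sigma_p\ll p^{-1/2}\|F\|_{L^2(\sigma_p)}\|F'\|_{L^2(\sigma_p)}
\end{equation}
for every $i$ and every $F$ of mean zero.

\begin{lemma}\label{lem:multi}
Fix $r\ge2$, let $Q\le N$, and let $(g_{j,q})_{q\le Q}$ be an $H$-family for each $j\in[r]$. If the $\nu_p$ have uniform marginals and $\nu=\bigotimes_p\nu_p$, then
\[
 \sum_{q_1,\dots,q_r}\Bigl|\int\prod_jg_{j,q_j}(x_j)\,d\nu\Bigr|\lesssim H^r.
\]
If the $\nu_p$ are mixing, the terms with $\max_jq_j>Q/2$ contribute $\lesssim Q^{-1/2}H^r$.
\end{lemma}

\begin{proof}
For the first assertion take $w_p=1$. A term vanishes if some prime divides exactly one $q_j$. In the other terms, expand $\nu_p$ into its two parts for each $p\mid q_1\cdots q_r$. For $J\subseteq[r]$ with $|J|\ge2$, consider the primes that divide $q_j$ exactly when $j\in J$. Let $a_J$ be the product of those that receive $\sigma_p$, and $b_J$ the product of those that receive $\sigma_p'$.

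Fix all coordinates modulo the $b_J$. Since $\sigma_p$ has bounded density, the remaining integral is $\lesssim\prod_j\|g_{j,q_j}\|_2$, where the norms are taken in the unfixed coordinates. In the mixing case we may choose any $i$ and gain $O(p^{-1/2})$ for each $p\mid q_i$. The gain comes from $w_p$ or from~\eqref{eq:mixing}, which is an operator norm bound and so passes to tensor products. This gives the factor $Q^{-1/2}$ when $q_i>Q/2$.

Each $a_J$ occurs in at least two factors. Summing over the $a_J$ by repeated use of Cauchy--Schwarz and the divisor bound gives $\lesssim\prod_jS_j^{1/2}$, where
\[
 S_j=\sum_{q:\ b\mid q}\E\bigl(g_{j,q}^2\mid x_j\bmod b\bigr),\qquad b=\prod_{J\ni j}b_J.
\]
Regard $S_j$ as a function of the variables $(b_J,x_j\bmod b_J)$ for $J\ni j$. Each variable ranges over $\bigsqcup_b\Z/b\Z$, with every component given mass one. We sum and integrate over these variables in order of increasing $|J|$, applying H\"older's inequality with exponent $|J|$. This leaves the product of mixed norms of the $S_j^{1/2}$, with exponents that are at least $2$ and do not decrease from the inside outwards.

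The vector of reciprocal exponents is a convex combination of the vectors $(\frac12,\dots,\frac12,0,\dots,0)$. By H\"older's inequality again, it suffices to bound the norms that are $L^2$ in some inner variables and $L^\infty$ in the rest. These are $\lesssim H$ by the definition of an $H$-family and the divisor bound.
\end{proof}

Call a real function $g$ on $I$ \emph{tame} if $\|g\|_\infty\lesssim N^{1/995}$ and
\[
 \frac mN\sum_{n\equiv x\bmod m}|g(n)|\lesssim m^{1/210}\qquad(m\in\cQ_E,\ m\le N^{1/200}).
\]
Every function bounded in absolute value by a $(t,E)$-spread function is tame, since $k(m)\le2^{\omega(m)}$. For $q\in\cQ_E$ put
\[
 g_q(x)=\sum_{(b,q)=1}\widehat g(b/q)e(bx/q)=\frac1N\sum_ng(n)c_q(x-n).
\]
Writing $g^{m,x}=mg1_{x\bmod m}$, we have
\begin{equation}\label{eq:restrict}
 g^{m,x}_q=\sum_{l\mid m}g_{lq}(x,\cdot)\qquad\text{when }(q,m)=1.
\end{equation}

\begin{lemma}\label{lem:energy}
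If $g$ is tame and $Q\le N^{1/200}$, then the $g_q$ with $q\in\cQ_E$ and $q\le Q$ form an $H$-family with $H\lesssim Q^{1/145}$.
\end{lemma}

\begin{proof}
We may assume $Q\ge2$. For $m\in\cQ_E$ with $m\le Q$, let $F^{m,x}$ be the sum of the $g_q^{m,x}$ over $q\in\cQ_E$ with $q\le Q/m$ and $(q,m)=1$. Choose $m,x$ so that $F=F^{m,x}$ has the largest $L^2$ norm, say $H$. Applying M\"obius inversion to~\eqref{eq:restrict} shows that both $(g_q)$ and the components of $F$ are $N^{o(1)}H$-families. It therefore suffices to bound $H$.

Lemma~\ref{lem:multi}, with $\nu_p$ uniform on the diagonal, gives $\E F^r\lesssim H^r$ for each fixed even $r$. The Fourier coefficients of $F^r$ have absolute sum at most $(QH)^r$. Their denominators are at most $Q^r$ and are coprime to $m$. Summing geometric series, we find that if $Q^{2r+1}\le N$, then
\[
 \frac mN\sum_{\substack{n\in I\\n\equiv x\bmod m}}F(n)^r\lesssim H^r.
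\]
By H\"older's inequality and tameness,
\[
 H^2=\frac mN\sum_{n\equiv x\bmod m}g(n)F(n)\lesssim N^{1/(995r)}Q^{1/210}H.
\]
Fix a large even $r_0$, and take the largest even $r\le r_0$ with $Q^{2r+1}\le N$. Either $r=r_0$, or $r\ge0.4875\log N/\log Q$. Thus $H\lesssim N^{1/r_0}Q^{1/485+1/210}$. Since $r_0$ is arbitrary and $1/485+1/210<1/145$, the lemma follows.
\end{proof}

We will use two consequences for tame functions and $Q\le N^{1/200}$. In the mixing case of Lemma~\ref{lem:multi} with $r=72$, the terms with $\max q_j\in(Q/2,Q]$ contribute
\begin{equation}\label{eq:tail72}
 \lesssim Q^{-1/2+72/145}=Q^{-1/290}.
\end{equation}
Also, by~\eqref{eq:gauss} and Cauchy--Schwarz,
\begin{equation}\label{eq:tail2}
 \sum_{\substack{q\in\cQ_E\\Q/2<q\le Q}}\Bigl|\frac1{N^2}\sum_{x,y}g(x)g'(y)\psi_q(y-x)\Bigr|\lesssim Q^{-1/2+2/145}.
\end{equation}
The second estimate gives a convenient way to recognize a link.

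\begin{lemma}\label{lem:localize}
Let $f$ be $(t,E)$-spread, and let $M\le N^{O(\eta)}$ be $E$-complete. Let $|g|,|g'|\le f$ be supported in dyadic subintervals of length at least $N^{1-O(\eta)}$, the first to the left of the second. Suppose that
\[
 \Bigl|\frac1{N^2}\sum_i\sum_{x,y}g(x)g'(y)W_i(x,y)\sum_{\substack{q\in\cQ_E,\ q\le R_i\\(q,M)=1}}\psi_q(y-x)\Bigr|\ge N^{-O(\eta)}.
\]
Here there are $N^{O(\eta)}$ indices $i$, we have $R^{1/2}\le R_i\le R$, and the $W_i$ are $M$-periodic in both variables and bounded by $N^{O(\eta)}$. Suppose also that $y-x$ lies in a square class modulo $M$ whenever $g(x)g'(y)\sum_iW_i(x,y)\ne0$. Then $f$ has an $E$-link of size $N^{O(\eta)}$.
\end{lemma}

\begin{proof}
Split $x$ and $y$ into classes modulo $M$. By~\eqref{eq:tail2}, replacing every $R_i$ by $R$ costs at most $N^{O(\eta)}R^{-1/5}$, which is negligible. Now sum over $i$ and select the pair of classes with the largest contribution.
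\end{proof}

\section{Constructing the reflection positive measure}\label{sec:measure}
Let $\mathsf H=\Z/6\Z$ be a hexagon. Draw an arc $u\to u+2$ for even $u$, and an arc $u\to u-2$ for odd $u$. Each of the reflections $u\mapsto5-u$, $u\mapsto3-u$ and $u\mapsto1-u$ preserves the arcs and exchanges two halves of three consecutive vertices. We identify every half with the path $\mathsf P=\{1,2,3\}$, in such a way that its only arc becomes $1\to3$. In $\mathsf H$ or $\mathsf P$, write $u\rightsquigarrow v$ if $u\to v$, or $u=v$, or $u$ and $v$ are consecutive.

Put
\[
 V=\mathsf H\times\mathsf H\times\{0,1\},\qquad u_0=(0,0,0),\qquad v_0=(2,2,1).
\]
There are seven reflections of $V$: three in each hexagon, and the exchange of the two \emph{layers} in the last coordinate. Each identifies two halves of $V$ with one another. A measure on $\F_p^V$ is \emph{reflection positive} if, for each reflection, its matrix with rows and columns indexed by the values on the two halves is symmetric and positive semidefinite.

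\begin{proposition}\label{prop:measure}
For each $p>P$ there are nonnegative measures $\nu_p,\nu_p^+$ on $\F_p^V$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Both are invariant under the simultaneous maps $x_v\mapsto s^2x_v+b$ with $s\ne0$.
\item The measure $\nu_p$ is a reflection positive probability measure.
\item On the support of $\nu_p^+$ we have $\chi_p(x_{v_0}-x_{u_0})=1$.
\item There is a probability measure $\pi_p$ such that, for functions $F,F'$ of the two layers,
\[
 \Bigl|\int FF'\,d(\nu_p^+-\nu_p)\Bigr|\le\varepsilon_p\|F\|_{L^2(\pi_p)}\|F'\|_{L^2(\pi_p)},\qquad\varepsilon_p=2^{122}p^{-3/2}.
\]
\item The measures $\nu_p$, and the measures $\nu_p^+$ normalized to have mass one, are mixing.
\end{enumerate}
\end{proposition}

For a set $S\subseteq\{1,2,3\}$ of marked coordinates, form $V_S$ by replacing each marked factor of $V$ with its half. Thus a marked hexagon becomes $\mathsf P$, and a marked last factor becomes a point. Draw an arc $u\to v$ in $V_S$ if $u_1\rightsquigarrow v_1$ and $u_2\rightsquigarrow v_2$, and at least one of these two relations is an arc. There are no loops or opposite arcs. Every vertex of $V$ has $2(4^2-3^2)=14$ outgoing and $14$ incoming arcs. Hence each $V_S$ has at most $1008$ arcs and maximum degree at most $28$.

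For $U\subseteq V_S$ put
\[
 L_U(x)=1_{x\text{ injective on }U}\prod_{\substack{u,v\in U\\u\to v}}\bigl(1+\chi_p(x_v-x_u)\bigr),\qquad\|F\|_U^2=\E L_UF^2.
\]
By Weil's bound~\cite[Theorem~11.23]{IK}, the average of a product of at most $28$ factors $1\pm\chi_p(x-a_i)$ with distinct $a_i$ differs from $1$ by at most $28\cdot2^{28}p^{-1/2}$. Omitting at most $72$ values of $x$ changes it by at most $72\cdot2^{28}/p$. Averaging one vertex at a time, we obtain
\begin{equation}\label{eq:extend}
 0.999L_U\le\E_{(x_v)_{v\in W\setminus U}}L_W\le1.001L_U\qquad(U\subseteq W\subseteq V_S).
\end{equation}
This remains true if some arcs not contained in $U$ are deleted.

\begin{lemma}\label{lem:cut}
Put $\delta=2^{37}p^{-1/2}$. If $V_S=U\sqcup U'$ and $F,F'$ are real functions of the variables in $U,U'$, then
\[
 \bigl|\E L_{V_S}FF'-(\E L_UF)(\E L_{U'}F')\bigr|\le\delta\|F\|_U\|F'\|_{U'}.
\]
The same bound holds for $|\E L_{V_S}\chi_p(x_v-x_u)FF'|$ if $u\in U$ and $v\in U'$ are not joined by an arc.
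\end{lemma}

\begin{proof}
Delete the arcs between $U$ and $U'$ one at a time, keeping the injectivity conditions. Consider the error caused by an arc joining $u\in U$ to $v\in U'$. It contains the factor $\pm\chi_p(x_v-x_u)$, which already vanishes when $x_u=x_v$. Once the other variables are fixed, the remaining weight has the form $W_0W_u(x_u)W_v(x_v)$ with $0\le W_u,W_v\le2^{27}$. The kernel $\chi_p(y-x)$ has normalized operator norm $p^{-1/2}$. By Cauchy--Schwarz and~\eqref{eq:extend}, the error is at most
\[
 2^{27}p^{-1/2}(\E W_0W_uF^2)^{1/2}(\E W_0W_vF'^2)^{1/2}\le1.001\cdot2^{27}p^{-1/2}\|F\|_U\|F'\|_{U'}.
\]
Next delete the at most $36^2$ conditions $x_u\ne x_v$ across the partition. Each costs at most
\[
 \E L_UL_{U'}1_{x_u=x_v}|FF'|\le1.001p^{-1}\|F\|_U\|F'\|_{U'}.
\]
Adding the errors proves the first assertion. The second is the estimate for a single arc, with $2^{28}$ in place of $2^{27}$.
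\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
Write a map $\phi:\mathsf H\to\mathsf P$ as the word $\phi(0)\cdots\phi(5)$. Give the following words, and their distinct rotations by even shifts, the indicated weights $\lambda(\phi)$:
\[
\begin{array}{c|cccccccc}
 \phi&123321&332233&211112&223322&122221&111111&222222&333333\\\hline
 \lambda(\phi)&1&2&2&1&1&4&2&4
\end{array}
\]
All other words have weight zero. The total weight is $31$, and every word that occurs has $\phi(0)\rightsquigarrow\phi(2)$. For real numbers $F_{abc}$, direct expansion gives
\begin{equation}\label{eq:sos}
\begin{split}
 \sum_\phi\lambda(\phi)F_{\phi(0)\phi(1)\phi(2)}F_{\phi(5)\phi(4)\phi(3)}
 ={}&F_{123}^2+(F_{332}+F_{211})^2+(F_{332}+F_{222})^2\\
 &+(F_{211}+F_{222})^2+(F_{223}+2F_{333})^2+(F_{122}+2F_{111})^2.
\end{split}
\end{equation}
The weights are invariant under all three reflections, so the same identity holds for the other two.

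Now let $\phi:V\to V_S$ range over the coordinatewise maps that are the identity in unmarked factors, one of these words in each marked hexagon, and constant in a marked last factor. Let $\lambda(\phi)$ be the product of the weights of the words used. Define
\[
 \int G\,d\nu_{p,S}=\sum_\phi\lambda(\phi)\,\E L_{V_S}(x)G(x\circ\phi),\qquad
 \nu_p=\frac1{z_p}\sum_S\delta^{|S|}\nu_{p,S},
\]
where $z_p\ge0.999$ makes the mass equal to one.

Each $\nu_{p,S}$ is invariant under the reflections. Fix a reflection in coordinate $i$, a function $F$ of one half, a set $S\not\ni i$, and the maps in the coordinates of $S$. Then $F$ becomes a function on a half of $V_S$, which we identify with $V_{S\cup\{i\}}$. By Lemma~\ref{lem:cut}, the corresponding part of the quadratic form of $\nu_{p,S}$ is at least $-\delta\|F\|_{V_{S\cup\{i\}}}^2$. The corresponding part for $\nu_{p,S\cup\{i\}}$ is at least $\|F\|_{V_{S\cup\{i\}}}^2$. This follows from~\eqref{eq:sos} if $i\le2$ and is an equality if $i=3$. Summing proves (ii).

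If $S\not\supseteq\{1,2\}$, then $\phi(u_0)\to\phi(v_0)$ is always an arc. These terms satisfy (iii), and we keep them in $\nu_p^+$. We discard the term $S=\{1,2,3\}$. For $S=\{1,2\}$, the vertices $\phi(u_0),\phi(v_0)$ lie in different layers, and there is no arc from the second to the first. If there is also no arc from the first to the second, we insert the factor $1+\chi_p(x_{\phi(v_0)}-x_{\phi(u_0)})$. This defines $\nu_p^+$, and (i) and (iii) hold.

Let $\pi_p$ be the normalized distribution of one layer under $\nu_{p,\{1,2,3\}}$. Bound the discarded term by Cauchy--Schwarz, and the inserted characters by Lemma~\ref{lem:cut}. This gives (iv) with constant
\[
 2\cdot31^2\cdot1.001\,\delta^3/z_p\le2^{122}p^{-3/2}.
\]
Finally, (v) holds with $\sigma_p$ the normalization of $\nu_{p,\varnothing}$, by Lemma~\ref{lem:cut} with $|U|=1$.
\end{proof}

Let $X$ be a finite product of fields $\F_p$ with $p>P$. For real functions on $X$ put
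\[
 \Phi\bigl((F_v)_{v\in V}\bigr)=\int\prod_vF_v(x_v)\,d\bigotimes_p\nu_p,\qquad\|F\|=\Phi(F,\dots,F)^{1/72}.
\]

\begin{lemma}[Chessboard estimate]\label{lem:chess}
We have $|\Phi((F_v))|\le\prod_v\|F_v\|$. Consequently $\|\cdot\|$ is a seminorm, and averaging out prime coordinates does not increase it.
\end{lemma}

\begin{proof}
The product measure is reflection positive. By homogeneity it suffices to prove $|\Phi|\le1$ when every $\|F_v\|\le1$. Among all assignments of these finitely many functions to $V$, choose one that maximizes $|\Phi|$. By Cauchy--Schwarz, replacing either half by the mirror image of the other gives another maximizer. Three such operations in each hexagon and one in the last coordinate make the assignment constant. So the maximum is at most $1$. The triangle inequality follows by expansion, and the last assertion follows from translation invariance.
\end{proof}

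\section{Handling the large primes}\label{sec:large}

\begin{proposition}\label{prop:large}
Suppose that $E$ contains every small prime and that $f$ is $(t,E)$-spread. Let $0\le f^*\le f$ have sum at least $N/2$, and suppose that
\[
 f^*[C]\le N^{\eta^2}h(C)^{t'}\qquad\text{for every $E$-cell with }k(C)\le N^\eta.
\]
Then $f$ has an $E$-link of size $N^{O(\eta)}$.
\end{proposition}

\begin{proof}
Let $X$ be the product of the $\F_p$ over primes $p\in\cQ_E$ with $p\le R$. For a function $g$ on any interval, define its lift to $X$ by
\[
 \Lambda g=\sum_{q\in\cQ_E,\ q\le R}g_q.
\]
We keep $R=N^{1/400}$ fixed when we pass to a cell.

\smallskip\noindent\emph{Choosing a cell.}
Consider the $E$-cells with $k(C)\le N^{\eta/2}$ and $\iota(C)\le N^{(1-t)/4}$. For each of them, $f^*_C/(N^{\eta^2}h(C)^{t'})$ is tame on its interval. By~\eqref{eq:tail72},
\[
 \|\Lambda f^*_C\|\lesssim N^{\eta^2}h(C)^{t'}.
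\]
Also $\|\Lambda f^*\|\ge1/2$ by Lemma~\ref{lem:chess}. Choose such a cell $C$, of type $(j,d)$, that maximizes $\|\Lambda f^*_C\|/h(C)$. Then $h(C)^{1-t'}\lesssim N^{\eta^2}$. There is an absolute $c>0$ with $h(p)\ge p^c$ for all $p\notin E$, so $\iota(C)\le N^{O(\eta^2)}$. Put
\[
 g=f^*_C/\|\Lambda f^*_C\|,\qquad F=\Lambda g,
\]
so that $\|F\|=1$.

Let $d_1=2\prod_{p\le31}p$ and $M_1=d_1^2$. Let $J_0,J_1$ be the left and right halves of the interval of $g$, and put
\[
 F_{i,a}=\Lambda\bigl(2M_1g1_{J_i}1_{a\bmod M_1}\bigr),\qquad F_i=\E_aF_{i,a}.
\]
The seminorm is invariant under affine maps with square multiplier. The maximality of $C$ therefore gives
\[
 \|F_i\|\le2^{1/420}<1.002,\qquad\|F_{i,a}\|\le\kappa_0:=2^{1/420}d_1^{1/210},\qquad\kappa_0^2<1.3.
\]

We also need to fix coordinates modulo $m\in\cQ_E$. If $m\le N^\eta$, then
\begin{equation}\label{eq:pinned}
 \|F(x,\cdot)\|\le(1+o(1))h(m),\qquad\|F_{i,a}(x,\cdot)\|\le(\kappa_0+o(1))h(m)
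\end{equation}
for all $x\bmod m$. To see this for $F$, consider the sum of the $g_q^{m,x}$ over $q\le R$ coprime to $m$. Splitting the class into classes modulo $m^2$ expresses it as an average of lifts from subcells of relative type $(0,m)$, after affine changes of variable and with the coordinates modulo $m$ averaged out. These subcells are among those considered above, so the sum has norm at most $h(m)$. By~\eqref{eq:restrict}, it differs from $F(x,\cdot)$ only in terms $g_{lq}(x,\cdot)$ with $l\mid m$ and $R/l<q\le R$. By Lemmas~\ref{lem:multi} and~\ref{lem:energy}, the $72$nd power of the norm of the difference is at most $N^{O(\eta)}R^{-1/290}=o(1)$. The argument for $F_{i,a}$ is the same.

For arbitrary $m$, we split the components according to their part $l\mid m$. The same two lemmas bound the norms in~\eqref{eq:pinned} by
\begin{equation}\label{eq:crude}
 N^{O(\eta^2)}\tau(m)m^{1/145}.
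\end{equation}

\smallskip\noindent\emph{The tiny primes and the real place.}
Put $F_{0,a}$ at $u_0$, put $F_{1,a+1}$ at $v_0$, and put $F$ at the other vertices. Positivity between the layers writes the resulting value of $\Phi$ as an inner product $\langle Y_a,Y_a'\rangle$ of two vectors of length at most $\kappa_0$. Let $Y$ be the unit vector obtained by filling a layer with $F$. Since $F_0+F_1=2F$, Lemma~\ref{lem:chess} shows that $\E_a\langle Y_a,Y\rangle$ and $\E_a\langle Y'_a,Y\rangle$ are both at least $0.998$. Hence
\[
 2\,\E_a\langle Y_a,Y_a'\rangle\ge\E_a\langle Y_a+Y_a',Y\rangle^2-2\kappa_0^2\ge1.996^2-2.6>1.38.
\]
Fix $a$ for which this value of $\Phi$ is at least $0.69$.

\smallskip\noindent\emph{Changing the measure.}
Replace each $\nu_p$ by $\nu_p^+$ and expand in the differences $\nu_p^+-\nu_p$. Consider the term in which the differences are taken at the primes dividing $m$. Once the coordinates modulo $m$ are fixed, the other primes give an inner product between a vector that depends on the first layer and a vector that depends on the second. The bound in Proposition~\ref{prop:measure}(iv) passes to tensor products and to vector-valued functions. By Lemma~\ref{lem:chess} and~\eqref{eq:pinned}, the term is at most $1.3\prod_{p\mid m}\varepsilon_ph(p)^{72}$ when $m\le N^\eta$. We have
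\[
 \sum_{p>P}\varepsilon_ph(p)^{72}\le2^{122}\int_P^\infty x^{-3/2}(x/P)^{12/35}\,dx=\frac{70}{11}\,2^{-13}<0.001.
\]
By~\eqref{eq:crude}, the terms with $m>N^\eta$ contribute at most
\[
 N^{O(\eta^2)}\sum_{m>N^\eta}m^{-1-1/300}=o(1).
\]
The product of the masses of the $\nu_p^+$ is within $0.002$ of $1$. Our multilinear form therefore remains at least $1/2$ when it is taken with respect to the normalized measures $\nu_p^+$.

\smallskip\noindent\emph{Extracting the link.}
By~\eqref{eq:tail72}, we may discard the components with $q>N^\eta$ at the $70$ vertices other than $u_0,v_0$. The cost is $N^{O(\eta^2)-\eta/290}=o(1)$. Choose one component at each of these vertices by the pigeonhole principle, and let $m\le N^{70\eta}$ be the least common multiple of their moduli. The chosen components are bounded by $N^{O(\eta)}$. Next fix a tuple $x\in(\Z/m\Z)^V$ in the support of $\bigotimes_{p\mid m}\nu_p^+$. At every other prime, the pair at $(u_0,v_0)$ has density $1+\psi_p$, by Proposition~\ref{prop:measure}(i) and (iii).

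Let $g^0$ and $g^1$ be the restrictions of $g$ to $J_0\cap(a\bmod M_1)$ and $J_1\cap(a+1\bmod M_1)$. For a suitable choice of the components and of $x$, we obtain
\[
 \Bigl|\frac1{N^2}\sum_{l,l'\mid m}\sum_{n,n'}g^0(n)g^1(n')c_l(x_{u_0}-n)c_{l'}(x_{v_0}-n')
 \sum_{\substack{q\in\cQ_E,\ (q,m)=1\\q\le R/\max(l,l')}}\psi_q(n'-n)\Bigr|\ge N^{-O(\eta)}.
\]
Write $q=q'q''$ with $q'\mid d$ and $(q'',d)=1$. Return to the original variables, noting that $\psi_{q''}(d^2n)=\psi_{q''}(n)$. We apply Lemma~\ref{lem:localize} with $M=M_1md^3$ and indices $(l,l',q')$. The sum of the weights vanishes unless $n'-n\equiv x_{v_0}-x_{u_0}\bmod m$ and $n'-n$ is a nonzero square modulo every other large prime dividing $d$. Also $n'-n\equiv1\bmod M_1$, and $8\mid M_1$. Thus the class of $d^2(n'-n)$ modulo $M$ is square, as the lemma requires.
\end{proof}

\section{Applying the rank method}\label{sec:rank}

\begin{lemma}\label{lem:paley}
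For each $p\in\cS$ there is a circulant matrix $K_p$ on $\F_p$, with ones on the diagonal and entries of modulus at most $1$, such that $K_p(x,y)=0$ when $y-x$ is a nonsquare and
\[
 \|K_p\|_\rho^\rho\le p\,k(p)^{\rho-1}.
\]
\end{lemma}

\begin{proof}
Let $G\in\{\sqrt p,i\sqrt p\}$ be the quadratic Gauss sum. Put $K_p(x,y)=2/(1+G)$ when $y-x$ is a nonzero square. One eigenvalue is $(p+G)/(1+G)$, of modulus $\sqrt p$. The others are $0$ and $2G/(1+G)$, each with multiplicity $(p-1)/2$. Thus
\[
 p^{-1}\|K_p\|_\rho^\rho\le p^{-19/32}+2^{-3/16}.
\]
In the ranges $37\le p\le100$, $100<p\le2^{30}$ and $p>2^{30}$, the right side is at most $0.996$, $0.944$ and $0.879$. In the same ranges, $k(p)^{\rho-1}=\min(p,P)^{-1/1520}$ is at least $0.996$, $0.986$ and $0.884$.
\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that Proposition~\ref{prop:link} holds for $E\cup\{\ell\}$ for every $\ell\in\cS\setminus E$. Let $f$ be $(t,E)$-spread. Suppose that at least half the mass of $f$ lies on points that belong to some $E$-cell $C_0$ with
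\begin{equation}\label{eq:seed}
 \iota(C_0)\le N^{O(\eta)},\qquad k(C_0)\ge N^{\eta^2/2},\qquad f[C_0]\ge\tfrac12h(C_0)^{t'}.
\end{equation}
Then $f$ has an $E$-link of size $N^{O(\eta)}$.
\end{proposition}

\begin{proof}
We will find many cells that carry similar links, and then join two different cells.

\smallskip\noindent\emph{Choosing the cells.}
For each point $n$ in the hypothesis, choose $C_0$, and then an $E$-cell $C(n)$ inside $C_0$ that contains $n$ and maximizes $f[C]/\kappa(C/C_0)^{t'}$. For $C=C(n)$ we have
\[
 \tfrac12\bigl(h(C_0)\kappa(C/C_0)\bigr)^{t'}\le f[C]\lesssim\kappa(C)^t\le\bigl(\kappa(C_0)\kappa(C/C_0)\bigr)^t.
\]
Together with~\eqref{eq:index}, this gives $\iota(C)\le N^{O(\eta)}$. It also gives $h(C)^{t'}\lesssim\kappa(C)^t$, and therefore
\begin{equation}\label{eq:kdominates}
 \kappa(C)\lesssim k(C).
\end{equation}
By maximality, $f_C/f[C]$ is $(t',E)$-spread. It therefore has an $(E\cup\{\ell\})$-link of size $N^{o(1)}$ for each $\ell\in\cS\setminus E$. Let $M_\ell$ be the modulus of this link. Transfer its two functions back to $I$, divide them by $N/\iota(C)$, and call the results $g_{C,\ell}$ and $g'_{C,\ell}$. If $C$ has type $(j,d)$, each is supported on one class modulo $d^2M_\ell$.

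Put $\wt(C)=N^{-1}\sum_{n:\,C(n)=C}f(n)$. The following data take only $N^{o(1)}$ values:
\begin{itemize}[leftmargin=*]
\item the generation $j$, and $\ord_pd$ for all $p\le P^{200}$;
\item each $M_\ell$, the set of its primes that divide $d$, and the relative positions of the two intervals of the link;
\item for each $p\mid M_\ell$, the $\ord_pM_\ell$ digits of the two classes that start at position $2\ord_pd$.
\end{itemize}
We keep a family of cells of total weight $\gtrsim1$ on which these data are constant. Let $D$ be the common $\cS$-part of $d^2$, and let $k\ge N^{\eta^2/2}$ be the common value of $k(C)$.

\smallskip\noindent\emph{Aligning the cells.}
The huge primes dividing $d$ may vary too much for another use of the pigeonhole principle, so we make a random choice. Choose a uniformly random dyadic subinterval of generation $j$, and a uniformly random $w_p\in\Z_p$ for each $p\notin\cS$. For each huge $p$, also choose $e_p\ge1$ with $\Pr(e_p=e)=1/(e(e+1))$. All choices are independent.

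Call $C$ \emph{compatible} if it uses the chosen interval, its class agrees with $w_p$ modulo $p^{2\ord_pd}$ for every $p\notin\cS$, and $e_p=\ord_pd$ for every huge $p\mid d$. The probability $\pi(C)$ of this event satisfies
\[
 \tau(d)^{-2}D/\iota(C)\le\pi(C)\le D/\iota(C).
\]

Let $a,b\in\cQ_E$ be coprime, where $a$ is a product of huge primes not dividing $d$. Let $x_C\in\Z/b\Z$ be the residue whose reduction at each $p\mid b$ is the digit of $x$ in position $2\ord_pd$. For $(\xi,b)=1$ put
\begin{align*}
 \gamma_{C,\ell}(a,b,\xi)&=\sum_xg_{C,\ell}(x)\psi_a(w-x)e(-\xi x_C/b),\\
 \gamma'_{C,\ell}(a,b,\xi)&=\sum_yg'_{C,\ell}(y)\psi_a(y-w)e(\xi y_C/b).
\end{align*}
The digits here are invertible affine functions of the rescaled variable on $C$. Moreover, $w\bmod a$ is independent of the compatibility of $C$. By Parseval's identity,~\eqref{eq:gauss} and Lemma~\ref{lem:energy}, the estimate
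\begin{equation}\label{eq:good}
 \sum_{ab\le Q}a\sum_\xi\bigl(|\gamma_{C,\ell}(a,b,\xi)|^2+|\gamma'_{C,\ell}(a,b,\xi)|^2\bigr)\lesssim Q^{2/145}
\end{equation}
holds in expectation, conditional on compatibility. Call $C$ \emph{good} if it is compatible and~\eqref{eq:good} holds for all $\ell$ and all powers of two $Q\le16R$. By Markov's inequality, we can choose the implied factor so that $C$ is good with probability at least $\pi(C)/2$.

For $s\bmod D$, let $m_s$ be the total weight of the cells in the class $s$. Let $X_s$ be the sum of $\wt(C)/\pi(C)$ over the good cells in that class, so that $\E X_s\ge m_s/2$. Two cells in the class, of types $(j,d)$ and $(j,d')$, can both be compatible only if they lie in a common cell $C^*$ of type $(j,\gcd(d,d'))$. In that case
\[
 \frac{\Pr(C,C'\text{ compatible})}{\pi(C)\pi(C')}\lesssim\frac{\iota(C^*)}D.
\]
The cells inside $C^*$ have total weight at most $f[C^*]/\iota(C^*)\lesssim k^t/\iota(C^*)$, by~\eqref{eq:kdominates}. Given $C$, there are at most $\tau(d)$ choices of $C^*$. Hence $\E X_s^2\lesssim m_sk^t/D$, and Cauchy--Schwarz gives $\Pr(X_s>0)\gtrsim m_sD/k^t$. We may therefore fix the random choices and a family $\cA$ of good cells, in distinct classes modulo $D$, such that
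\begin{equation}\label{eq:many}
 |\cA|\gtrsim D/k^t.
\end{equation}

\smallskip\noindent\emph{The matrix of links.}
For $C,C'\in\cA$ of types $(j,d)$ and $(j,d')$, put
\[
 \Gamma_\ell(C,C')=\sum_{x,y}g_{C,\ell}(x)g'_{C',\ell}(y)\sum_{\substack{q\in\cQ_E,\ q\le R\\(q,\ell M_\ell)=1}}\ \prod_{p\mid q}\psi_p(y_p-x_p),
\]
where $x_p,y_p$ are the digits in position $2\min(\ord_pd,\ord_pd')$. When $C=C'$ this is the form in the definition of a link, apart from the cutoff. By~\eqref{eq:tail2}, it follows that $|\Gamma_\ell(C,C)|\gtrsim1$.

Write $q=q_0q_1q_2q_3$. Here $q_0$, $q_1$ and $q_2$ consist of the huge primes that divide both $d$ and $d'$, only $d$, and only $d'$, respectively. Compatibility gives $x\equiv w\bmod q_1$ and $y\equiv w\bmod q_2$. It also gives $\ord_pd=\ord_pd'$ for $p\mid q_0q_3$. Thus the term indexed by $q$ is
\[
 \sum_\xi\widehat\psi_{q_0q_3}(\xi)\,\gamma_{C,\ell}(q_2,q_0q_3,\xi)\,\gamma'_{C',\ell}(q_1,q_0q_3,\xi).
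\]
The conditions on the factorization separate. The condition on $C$ is that the huge part of $\gcd(q,d)$ equals $q_0q_1$, and the condition on $C'$ is that the huge part of $\gcd(q,d')$ equals $q_0q_2$.

Restrict each $q_i$ to a dyadic range $(Q_i/2,Q_i]$, and put $Q=Q_0Q_1Q_2Q_3$. The resulting part of $\Gamma_\ell$ is a matrix of inner products $\langle u_C,v_{C'}\rangle$, with coordinates indexed by $(q_0,q_1,q_2,q_3,\xi)$. The dimension is at most $Q^2$. By~\eqref{eq:gauss},~\eqref{eq:good} and the divisor bound,
\[
 |u_C|\,|v_{C'}|\lesssim(Q_0Q_3)^{-1/2}\cdot Q_2^{-1/2}Q^{1/145}\cdot Q_1^{-1/2}Q^{1/145}=Q^{-1/2+2/145}.
\]
In particular, all entries of $\Gamma_\ell$ are $\lesssim1$.

Let $\Gamma$ be the entrywise product of the $\Gamma_\ell$ over $\ell\in\cS\setminus E$. By taking tensor products of the vectors, we write $\Gamma$ as a sum of $(\log N)^{O(1)}$ matrices. For some $Q\ge1$, each has rank at most $Q^2$ and trace norm $\lesssim Q^{-1/2+2/145}|\cA|$. Since
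\[
 2(1-\rho)=\tfrac38<\rho\bigl(\tfrac12-\tfrac2{145}\bigr),
\]
H\"older's inequality and subadditivity give
\begin{equation}\label{eq:schatten}
 \|\Gamma\|_\rho^\rho\lesssim|\cA|^\rho.
\end{equation}

\smallskip\noindent\emph{Joining two cells.}
Identify the classes modulo $D$ with their strings of digits. Let $K$ be the tensor product, over these digits, of $K_p$ in each even position and the identity in each odd position. Lemma~\ref{lem:paley} gives $\|K\|_\rho^\rho\le Dk^{\rho-1}$.

Put $T(C,C')=K(s,s')\Gamma(C,C')$, where $s,s'$ are the classes of $C,C'$ modulo $D$. The matrix $K$ has an orthonormal basis of eigenvectors whose entries all have modulus $D^{-1/2}$. Each eigenvalue $\lambda$ therefore contributes to $T$ the matrix $(\lambda/D)\Gamma$, conjugated by a diagonal unitary matrix. By~\eqref{eq:schatten},
\[
 \|T\|_\rho^\rho\le D^{-\rho}\|K\|_\rho^\rho\|\Gamma\|_\rho^\rho\lesssim(D/k)^{1-\rho}|\cA|^\rho.
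\]
Let $z\gtrsim1$ be the least modulus of a diagonal entry of $T$. If every other entry had modulus at most $z/(2|\cA|)$, then every singular value would be at least $z/2$. This would give $|\cA|\lesssim D/k$, contrary to~\eqref{eq:many} and $k\ge N^{\eta^2/2}$. Hence there are distinct $C,C'\in\cA$ with $K(s,s')\ne0$ and $|\Gamma(C,C')|\ge N^{-O(\eta)}$. Choose a prime $\ell\mid D$ at which $s$ and $s'$ differ. Then
\[
 |\Gamma_\ell(C,C')|\ge N^{-O(\eta)}.
\]

We apply Lemma~\ref{lem:localize} to this expression, after removing the normalizing factors. Take $M=M_\ell(dd')^3$, which is $E$-complete, and index the weights by the part of $q$ that divides $dd'$. The two intervals are correctly ordered, since they are the same for all cells in $\cA$. The sum of the weights is a multiple of $\prod(1+\psi_p(y_p-x_p))$, taken over the large primes that divide $dd'$ but not $\ell M_\ell$. Suppose that this product is nonzero, with $x,y$ in the supports, and let $p\mid M$. There are three cases.
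\begin{enumerate}[label=(\roman*)]
\item The classes $s,s'$ differ at $p$. This includes $p=\ell$. Since $K(s,s')\ne0$, the first differing digit has even position, and the difference of the digits is a square.
\item Case (i) fails and $p\mid M_\ell$. The cells then have the same depth and the same class at $p$, and their links have the same subsequent digits. So $y-x$ lies in the $p$-adic class prescribed by the link of $C$.
\item Neither case applies. Then $p$ is large, the digits of $x$ and $y$ below position $2\min(\ord_pd,\ord_pd')$ agree, and $y_p-x_p$ is a nonzero square.
\end{enumerate}
In each case $y-x$ is a nonzero square in $\Z_p$. The conditions used depend only on residues modulo $M$, so Lemma~\ref{lem:localize} gives the required link.
\end{proof}

\section{Finishing the argument}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
We use downward induction on $E$. Let $f$ be $(t,E)$-spread, and fix $t'\in(t,1)$. It suffices to find an $E$-link of size $N^{O(\eta)}$ for every sufficiently small fixed $\eta$. By passing to subsequences, we may assume that the same one of the following cases holds for all $N$.

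Suppose first that some small prime $p$ lies outside $E$. Choose $e$ with $N^\eta\le p^{2e}\ll N^\eta$. The cells of type $(0,p^e)$ have $h=1$ and $k\ge N^{\eta/570}$. Those on which $f$ has density less than $1/2$ carry at most half its mass. Thus Proposition~\ref{prop:rank} applies.

Now suppose that $E$ contains every small prime. Let $U$ be the union of the $E$-cells $C$ such that
\[
 k(C)\le N^\eta,\qquad f[C]>N^{\eta^2}h(C)^{t'}.
\]
For such a cell and large $N$, the bound $f[C]\lesssim\kappa(C)^t$ forces $h(C)\le k(C)$ and $k(C)\ge N^{\eta^2/2}$. By~\eqref{eq:index}, the cell satisfies~\eqref{eq:seed}. If $U$ carries at least half the mass of $f$, we again apply Proposition~\ref{prop:rank}. Otherwise we apply Proposition~\ref{prop:large} with $f^*=f1_{\Z\setminus U}$.

When $E=\cS$, every $E$-cell has $k=1$. Then $U$ is empty and only Proposition~\ref{prop:large} is used, which starts the induction.
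\end{proof}

\appendix
\section{From a link to a square difference}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Let $M,\alpha,\beta,g,g'$ be the data of the link, and put $\Delta=\beta-\alpha$. Let $\varrho\ge1/M$ be the density of the integers $z$ with $z^2\equiv\Delta\bmod M$. Below, $l$ ranges over the squarefree integers coprime to $M$, all of which lie in $\cQ_\varnothing$. Put
\[
 a(z)=\frac{1_{z^2\equiv\Delta\bmod M}}{\varrho}\sum_{l\le R}\frac{\mu(l)c_l(z)}{\varphi(l)},\qquad
 b(n)=M1_{n\equiv\Delta\bmod M}\sum_{l\le R}\psi_l(n).
\]
We claim that, uniformly for $\theta\in\R$,
\begin{equation}\label{eq:circle}
 \sum_{1\le z\le\sqrt N}2z\,a(z)e(\theta z^2)-\sum_{1\le n\le N}b(n)e(\theta n)\lesssim NR^{-1/2}.
\end{equation}

Both $a$ and $b$ are sums of additive characters with denominators at most $MR$. The absolute sums of their coefficients are $\lesssim R$ and $\lesssim R^2$, respectively. Put $Q=N^{1/20}$, and write $\theta=u/q+\zeta$ with $(u,q)=1$, $q\le N/Q$ and $|\zeta|\le Q/(qN)$. Every character of $b$ other than $e(-un/q)$ gives a geometric series of size $O(qMR)$. Together these contribute $\lesssim NR^3/Q$.

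If $q>Q$, this accounts for all of $b$. Weyl's inequality~\cite[Lemma~2.4]{Vau} and partial summation bound the first sum in~\eqref{eq:circle} by $\lesssim NRQ^{-1/2}$. This proves the claim in this case.

If $q\le Q$, partial summation shows that the left side of~\eqref{eq:circle} equals
\[
 \bigl(\E_za(z)e(uz^2/q)-\E_nb(n)e(un/q)\bigr)\int_0^Ne(\zeta x)\,dx,
\]
up to an error $\lesssim R^2Q^2\sqrt N+NR^3/Q$. The means are taken over a period. Write $q=q_1q_2$, where $q_1$ divides a power of $M$ and $(q_2,M)=1$. Both means factor accordingly.

The factors at the primes dividing $M$ are equal and have modulus at most $1$. Indeed, $\Delta+M\Z_p$ consists of nonzero squares of constant valuation. Squaring therefore carries the uniform measure on its preimage to the uniform measure on $\Delta+M\Z_p$.

In the other two factors, only $l\mid q_2$ contribute. Without the restriction $l\le R$ they are also equal, because
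\[
 \sum_{l\mid q_2}\frac{\mu(l)c_l(z)}{\varphi(l)}=\frac{q_2}{\varphi(q_2)}1_{(z,q_2)=1}
\]
and the square of a random unit modulo $q_2$ has density $\sum_{l\mid q_2}\psi_l$. Each of the at most $\tau(q)$ terms with $l>R$ is $\lesssim R^{-1/2}$, by~\eqref{eq:gauss} and the bound $\E|c_l|\le2^{\omega(l)}$. This proves~\eqref{eq:circle}.

If $g(x)g'(y)\ne0$, then $1\le y-x\le N$ and $y-x\equiv\Delta\bmod M$. Parseval's identity and~\eqref{eq:circle} therefore give
\[
 \frac1{N^2}\sum_x\sum_{1\le z\le\sqrt N}2z\,a(z)g(x)g'(x+z^2)-MB_M(g,g')\lesssim R^{-1/2}\|f\|_\infty\lesssim N^{-1/800+1/995}.
\]
Since $|B_M(g,g')|\gtrsim1$, the double sum is nonzero for large $N$. Thus $f(x)f(x+z^2)>0$ for some $x$ and some $z\ge1$.
\end{proof}

\end{document}
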